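# Likelihood inference for a random walk in a Markov environment, in every regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreoletti, Loukianova and Matias proved that the maximum likelihood estimator (MLE) of the law of a Markov environment is asymptotically normal, provided the walk is ballistic and an implicitly defined Fisher information is invertible. We remove the ballistic assumption and determine exactly when the information is invertible. Our limit theorem and our Gaussian deviation bound are uniform across the ballistic, sub-ballistic and recurrent regimes. A recurrent walk is asymptotically as informative as the environment itself, while a walk transient to the right is strictly less informative. For zero-speed walks in a finite-state environment with unknown atoms, we find the exact rate and the limit law of the MLE. This answers a question of Falconnet, Gloter and Loukianova and is new even for i.i.d. environments.

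## 1. Model and results

### 1.1 The model

Let $\omega=(\omega_x)_{x\in\mathbb Z}$ be a stationary Markov chain in $(0,1)$. Given $\omega$, the walk $X$ starts at $0$ and jumps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. Let $T_n$ be the hitting time of $n$. We read the environment from right to left and put

$$Y_k=\omega_{-k},\quad \rho(a)=\frac{1-a}{a},\quad \rho_k=\rho(Y_k),\quad \gamma=E\log\rho_0,\quad W=\sum_{l\ge0}\rho_{-l}\cdots\rho_0 .$$

The walk is recurrent if $\gamma=0$ and transient to the right if $\gamma<0$. In the latter case it is ballistic if and only if $EW<\infty$ [1]. If $\gamma>0$, we reflect the walk at $-1$, so that $T_n<\infty$ in all cases.

The chain $Y$ has transition density $q_\theta$ and stationary density $\mu_\theta$ with respect to a probability measure $\lambda$ on $(0,1)$. The parameter ranges over a compact set $\Theta\subset\mathbb R^d$ with interior $\Theta^\circ$. Our assumptions are:

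* **(H1)** $\sigma\le q_\theta\le1/\sigma$ for some $\sigma\in(0,1)$, and $\int|\log\rho|\,d\lambda<\infty$.
* **(H2)** $\theta\mapsto q_\theta(a,b)$ is continuous for all $a,b$, and $q_\theta=q_t$ almost everywhere only if $\theta=t$.
* **(H3)** On $\Theta^\circ$, the maps $\theta\mapsto q_\theta(a,b)$ and $\theta\mapsto\mu_\theta(a)$ are $C^2$, with first and second derivatives bounded uniformly in $\theta,a,b$.

Under (H1) and (H2), $\mu_\theta$ is a uniform limit of iterated transition densities. So it is continuous in $\theta$ and lies in $[\sigma,1/\sigma]$, and $\gamma(\theta)$ is continuous. The assumptions are stable under time reversal. They follow from uniform ellipticity and Assumptions 2–5 of [2].

Let $Z_k$, $0\le k\le n$, be the number of left steps from site $n-k$ before $T_n$. By [15] and [2, §2.3], these counts have the following law. We have $Z_0=0$ and, given $Y$, the sequence $Z$ is Markov with transition $g_{Y_k}(Z_{k-1},\cdot)$ at time $k$, where

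$$g_a(z,x)=\binom{z+x}{z}a^{z+1}(1-a)^x .$$

We work in this representation, in which $Y_k$ stands for $\omega_{n-k}$. Let $p_\theta$ be the probability mass function of $(Z_0,\dots,Z_n)$, and put $\ell_n(\theta)=\log p_\theta(Z_0,\dots,Z_n)$.

The estimator $\hat\theta_n$ is any measurable maximiser of $\ell_n$, or of the likelihood conditioned on $Y_0=a_0$ that is used in [2]. The Fisher information of the environment is the explicit matrix

$$J(\theta)=E_\theta\big[\nabla\log q_\theta(Y_0,Y_1)\,\nabla\log q_\theta(Y_0,Y_1)^{\top}\big].$$

### 1.2 Previous results

**Markov environments.** The best result I know is that of [2], which rests on [8]. For ballistic, uniformly elliptic environments, $\hat\theta_n$ is consistent. It is asymptotically normal if the limiting information of the counts is invertible, and no criterion for invertibility is given. (For stationary hidden Markov models, invertibility is studied in [7].)

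The arXiv version of [2] asserts that a transient walk in a non-independent Markov environment is always ballistic. This is false. Take states $1/4$ and $9/10$, each repeated with probability $2/3$. Then $\gamma<0$, but $E\rho_1\cdots\rho_k\ge\frac12(2/3)^{k-1}3^k\to\infty$. The proofs in [2] use $EW<\infty$, so they cover only the ballistic case.

**I.i.d. environments.**

* Consistency and asymptotic normality are known for ballistic walks [4, 10], and for regular models in the sub-ballistic regime [9].
* For an unknown atom in the sub-ballistic Temkin model, [9] proves consistency and shows that the Fisher information is infinite. It leaves the rate of convergence open.
* For recurrent walks with finite support, observed up to a deterministic time, [5] proves consistency and leaves the rates open.
* Nonparametric moment estimators are treated in [6, 11], in both the transient and recurrent regimes.

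### 1.3 New results

**Theorem 1.** *Assume (H1) and (H2), with no condition on the regime.*

**(a)** *For each $\varepsilon>0$ there are $c,C>0$ such that $\sup_{\theta\in\Theta}P_\theta(|\hat\theta_n-\theta|\ge\varepsilon)\le Ce^{-cn}$. In particular $\hat\theta_n$ is strongly consistent.*

*Assume also (H3).*

**(b)** *The limit $I(\theta)=\lim n^{-1}E_\theta[\nabla\ell_n\nabla\ell_n^\top]$ exists and is continuous on $\Theta^\circ$, and*

$$\ker I(\theta)=\ker J(\theta).$$

*If $\gamma(\theta)\ge0$, then $I(\theta)=J(\theta)$. If $\gamma(\theta)<0$, then $0<h^\top I(\theta)h<h^\top J(\theta)h$ for all $h\notin\ker J(\theta)$.*

**(c)** *Let $\theta_n\to\theta\in\Theta^\circ$. Under $P_{\theta_n}$ we have $\Delta_n:=n^{-1/2}\nabla\ell_n(\theta_n)\Rightarrow\mathcal N(0,I(\theta))$ and, uniformly for bounded $h$,*

$$\ell_n(\theta_n+h/\sqrt n)-\ell_n(\theta_n)=h\cdot\Delta_n-\tfrac12h^\top I(\theta)h+o_P(1).\tag{1}$$

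*If $\gamma(\theta)<0$ and $\theta_n=\theta$, the log-likelihood of the whole path $(X_j)_{j\le T_n}$ has the same expansion.*

**(d)** *Let $K\subset\Theta^\circ$ be a compact set on which $J$ is invertible. There are $c,C>0$ such that, for all $n\ge1$ and $x>0$,*

$$\sup_{\theta\in K}P_\theta\big(\sqrt n\,|\hat\theta_n-\theta|>x\big)\le Ce^{-cx^2}.$$

*If $\theta_n\to\theta$ in $K$, then under $P_{\theta_n}$, with convergence of all moments,*

$$\sqrt n(\hat\theta_n-\theta_n)=I(\theta)^{-1}\Delta_n+o_P(1)\Rightarrow\mathcal N(0,I(\theta)^{-1}).$$

The set $K$ may meet all the regimes. Section 5 gives a consistent estimator of $I$, and hence confidence ellipsoids whose asymptotic level is uniform on $K$.

By (c), (d) and the Hájek–Le Cam theorem [13, Ch. II], $\hat\theta_n$ is locally asymptotically minimax for continuous bowl-shaped losses of polynomial growth. When $\gamma<0$, this holds among all estimators based on the whole path. Invertibility of $J$ is also necessary for locally uniform $\sqrt n$-consistency, because (1) tends to $0$ for every $h\in\ker J$.

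**Unknown atoms.** Now let $Y$ be a chain of *types* in $\{1,\dots,m\}$, $m\ge2$, whose kernel satisfies (H1)–(H3) with $\lambda$ uniform. A site of type $i$ has environment value $a_i$, so now $\rho_k=\rho(a_{Y_k})$. The vector $a$ is unknown and lies in a compact set $A\subset\{0<a_1<\dots<a_m<1\}$. For each fixed $a$, Theorem 1 applies. We allow $d=0$, which means that the kernel is known. We treat two cases:

* **(F)** *Free atoms:* the true $a$ is an interior point of $A$.
* **(T)** *Temkin model:* $m=2$ and $A=\{(\alpha,1-\alpha):\alpha\in A'\}$, with the true $\alpha$ interior to $A'$.

Let $(\hat a_n,\hat\theta_n)$ maximise $\ell_n$ on $A\times\Theta$. Let $N_i$ be the number of steps taken before $T_n$ from sites of type $i$ in $[0,n)$, and let $R_i$ count those that go right.

Let $\Lambda(s)$ be the spectral radius of the matrix $\big(P_\theta(Y_1=j\mid Y_0=i)\,\rho(a_j)^s\big)_{i,j}$. If $\gamma<0$ and $EW=\infty$, there is a unique $\kappa\in(0,1]$ with $\Lambda(\kappa)=1$ (see §6.1).

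**Theorem 2.** *Suppose that $\theta\in\Theta^\circ$, that $J(\theta)$ is invertible, and that $EW=\infty$.*

**(a)** *In case (F), $\hat a_{n,i}=R_i/N_i+o_P(N_i^{-1/2})$ and*

$$\left(\Big(\sqrt{\tfrac{N_i}{a_i(1-a_i)}}\,(\hat a_{n,i}-a_i)\Big)_{i\le m},\ \sqrt n(\hat\theta_n-\theta)\right)\Rightarrow\mathcal N(0,\mathrm{Id})\otimes\mathcal N(0,I(\theta)^{-1}),$$

*where $I(\theta)$ is the information for known atoms. In case (T) the same limit holds with the first block replaced by the scalar $\sqrt{\frac{N_1+N_2}{\alpha(1-\alpha)}}\,(\hat\alpha_n-\alpha)$.*

**(b)** *If $\gamma<0$, put $r_n=n^{1/\kappa}$ for $\kappa<1$ and $r_n=n\log n$ for $\kappa=1$. Then $N_i/r_n$ and $r_n/N_i$ are tight. So the exact rate of $\hat a_n$ is $r_n^{-1/2}$. No estimator has error $o_P(r_n^{-1/2})$ along all parameter sequences $a+O(r_n^{-1/2})$ in $A$.*

**(c)** *If $\gamma=0$, then $\varsigma^2=\lim n^{-1}\operatorname{Var}\sum_{k\le n}\log\rho_k$ is positive and, with $B$ a standard Brownian motion,*

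$$-\frac{\log|\hat a_{n,i}-a_i|}{\sqrt n}\Rightarrow\frac\varsigma2\sup_{0\le u\le1}|B_u|.$$

In the setting of [9], the environment is i.i.d. with law $p\delta_\alpha+(1-p)\delta_{1-\alpha}$, where $\alpha<p<1/2$. The total time spent on negative sites is then finite, and Theorem 2 gives

$$\sqrt{T_n}\,(\hat\alpha_n-\alpha)\Rightarrow\mathcal N(0,\alpha(1-\alpha)).$$

The rate is $n^{-1/(2\kappa)}$, with $\kappa=\log\frac{1-p}p\big/\log\frac{1-\alpha}\alpha$.

**Scope.** As in [2], we assume that transition densities are bounded below and we observe up to a hitting time. In the recurrent case we do not use the steps from negative sites, and we make no efficiency claim relative to those additional data.

Throughout, $c$ and $C$ are positive constants that may change from line to line.

## 2. The environment given the counts

Put $\eta=1-\sigma^2$. For positive bounded functions $w_1,\dots,w_n$, let $P^w_\theta$ be the law of $(Y_0,\dots,Y_n)$ with density proportional to $\prod_k w_k(Y_k)$ relative to $P_\theta$. The following minorisation is standard; see [8].

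**Lemma 3.** *Under $P^w_\theta$, the sequence $Y$ is Markov, and each of its kernels contracts total variation by the factor $\eta$. If $f$ depends on $Y_0,\dots,Y_j$ and $f'$ on $Y_k,\dots,Y_n$, with $j\le k$, then*

$$|\operatorname{Cov}^w(f,f')|\le2\eta^{(k-j)/2}\|f\|_2\|f'\|_2.\tag2$$

*Consequently $\operatorname{Var}^w\sum_kf_k(Y_{k-1},Y_k)\le C\sum_kE^wf_k^2$, where $C$ depends only on $\sigma$.*

*Proof.* Let $\beta_k(b)=w_k(b)E_\theta[\prod_{j>k}w_j(Y_j)\mid Y_k=b]$. The transition density at time $k$ is

$$\frac{q_\theta(a,b)\beta_k(b)}{\int q_\theta(a,\cdot)\beta_k\,d\lambda}\ge\sigma^2\frac{\beta_k(b)}{\int\beta_k\,d\lambda}.$$

This gives the contraction, so the uniform mixing coefficient at lag $l$ satisfies $\phi(l)\le\eta^l$. Now apply Ibragimov's inequality $|\operatorname{Cov}(f,f')|\le2\phi^{1/2}\|f\|_2\|f'\|_2$ [3, §20]. ∎

Let $\mathcal F_k=\sigma(Z_0,\dots,Z_k)$. Unless stated otherwise we take $w_k(b)=g_b(Z_{k-1},Z_k)$, so that $P^w_\theta$ is the law of $Y$ given $\mathcal F_n$.

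Put $s_0=\nabla\log\mu_\theta(Y_0)$ and $s_k=\nabla\log q_\theta(Y_{k-1},Y_k)$. Differentiating under the integral gives

$$\nabla\ell_n=E^w\sum_{k=0}^ns_k,\qquad\nabla^2\ell_n=E^w\sum_{k=0}^n\nabla s_k+\operatorname{Cov}^w\Big(\sum_{k=0}^ns_k\Big).$$

By Lemma 3, for all data,

$$\|\nabla^2\ell_n\|\le Cn\quad\text{on }\Theta^\circ.\tag3$$

The density of $Y_k$ given $\mathcal F_{k-1}$ is $\pi_k^\theta(b)=E_\theta[q_\theta(Y_{k-1},b)\mid\mathcal F_{k-1}]$, and it lies in $[\sigma,1/\sigma]$. Set

$$f_k^\theta=\int\pi_k^\theta w_k\,d\lambda,\qquad D_k(\theta)=\nabla\log f_k^\theta .$$

Then $\ell_n=\sum_{k=1}^n\log f_k^\theta$. Since $\int\nabla\pi_k^\theta\,d\lambda=0$, the $D_k(\theta)$ are martingale differences under $P_\theta$.

**Lemma 4.** *On each compact subset of $\Theta^\circ$, the functions $\nabla\pi_k^\theta(b)$ and $D_k(\theta)$ are bounded and equicontinuous in $\theta$, uniformly in $k$, $b$ and the data. For each $r$ there is a bounded function $d_r$, Lipschitz in $\theta$ uniformly in its other arguments, such that*

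$$|D_k(\theta)-d_r(\theta;Z_{k-r-1},\dots,Z_k)|\le C\eta^{r/3}\qquad(k>r).\tag4$$

*Proof.* For $0\le r<k$, define $\pi_{k,r}$ like $\pi_k$, but keep only the weights $w_{k-r},\dots,w_{k-1}$ and replace the others by $1$. Thus $\pi_{k,k-1}=\pi_k$.

The weighted chains defining $\pi_{k,r}$ and $\pi_{k,r+1}$ share their last $r$ kernels. Hence $u_r=\pi_{k,r+1}(b)-\pi_{k,r}(b)$ satisfies $|u_r|\le\eta^r/\sigma$.

By stationarity, $\pi_{k,r}(b)$ is a ratio of two integrals, each with at most $r+2$ factors depending on $\theta$. So its first two derivatives are bounded by $C(1+r)^2$. Taylor's formula gives, for all small $\delta>0$,

$$|\nabla u_r|\le C\eta^r/\delta+C(1+r)^2\delta .$$

Taking $\delta$ proportional to $\eta^{r/2}$ yields $|\nabla u_r|\le C\eta^{r/3}$.

Summing over $r$, the pair $(\pi_k,\nabla\pi_k)$ is within $C\eta^{r/3}$ of $(\pi_{k,r\wedge(k-1)},\nabla\pi_{k,r\wedge(k-1)})$. For each fixed $r$, the latter is uniformly bounded and Lipschitz. All the claims follow, with $d_r=\int\nabla\pi_{k,r}\,w_k\,d\lambda\big/\int\pi_{k,r}w_k\,d\lambda$, because $\pi_k\ge\sigma$ and $\pi_{k,r}\ge\sigma$. ∎

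## 3. Separation of parameters

The main point of this section is that two further counts separate parameters, uniformly in the past and however large the current count is.

For a bounded function $F$ on $(0,1)^2$, define $G_zF\in\ell^1(\mathbb N^2)$ by

$$G_zF(x,y)=\iint g_a(z,x)g_b(x,y)F(a,b)\,\lambda(da)\lambda(db).$$

Under $P_\theta$, the law of $(Z_k,Z_{k+1})$ given $\mathcal F_{k-1}$ is $G_{Z_{k-1}}(\pi_k^\theta q_\theta)$. In such products, functions of one variable are evaluated at $a$.

**Lemma 5.** *Let $\theta_j\to\theta$ and $z_j\in\mathbb N$. Let $\nu_j(a)$, $e_j(a)$ and $v_j(a,b)$ be uniformly bounded, with $\nu_j\ge\sigma$. Suppose that $v_j\to v$ pointwise and that $\int v(a,b)\lambda(db)=0$. If*

$$\|G_{z_j}(\nu_jv_j+e_jq_{\theta_j})\|_1\to0,$$

*then $v=0$ almost everywhere.*

*Proof.* Pass to a subsequence along which $\nu_j\to\nu\ge\sigma$ and $e_j\to e$ weakly in $L^2(\lambda)$, and along which $z_j$ is constant or tends to infinity. Then $F_j=\nu_jv_j+e_jq_{\theta_j}$ converges weakly to $F=\nu v+eq_\theta$. We first show that $F=0$.

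Suppose $z_j=z$. Then $G_zF=0$, that is,

$$\iint\big((1-a)b\big)^x(1-b)^y\,a^{z+1}bF(a,b)\,d\lambda^{\otimes2}=0\qquad(x,y\in\mathbb N).$$

The map $(a,b)\mapsto((1-a)b,1-b)$ is a homeomorphism of $(0,1)^2$ onto its image. A finite signed measure on $[0,1]^2$ is determined by its moments. Hence $F=0$. (Moments are used in a similar way in the i.i.d. case in [4].)

Suppose $z_j\to\infty$, and let $\varphi$ be continuous on $[0,1]^2$. By the law of large numbers,

$$\varphi_j(a,b):=\sum_{x,y}\varphi\Big(\frac{z_j+1}{z_j+1+x},\frac{x+1}{x+1+y}\Big)g_a(z_j,x)g_b(x,y)\to\varphi(a,b)$$

pointwise and boundedly. Also $|\iint\varphi_jF_j|\le\|\varphi\|_\infty\|G_{z_j}F_j\|_1\to0$. Thus $\iint\varphi F=0$ for all $\varphi$, and again $F=0$.

Integrating $F=0$ over $b$ gives $e=0$. Hence $\nu v=0$, and so $v=0$. ∎

Let $\mathrm{Aff}_n(\theta,t)=\sum_z\sqrt{p_\theta(z)p_t(z)}$.

**Lemma 6.**

1. *Under (H1) and (H2), for each $\varepsilon>0$ we have $\mathrm{Aff}_n(\theta,t)\le Ce^{-cn}$ whenever $|t-\theta|\ge\varepsilon$.*
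2. *For $K$ as in Theorem 1(d), there is $c_1>0$ such that $\mathrm{Aff}_n(\theta,t)\le Ce^{-c_1n|t-\theta|^2}$ for all $\theta\in K$ and $t\in\Theta$.*

*Proof.* The $\ell^1$ distance between the two conditional laws of $(Z_k,Z_{k+1})$ is

$$\mathsf d=\big\|G_{Z_{k-1}}\big(\pi_k^t(q_t-q_\theta)+(\pi_k^t-\pi_k^\theta)q_\theta\big)\big\|_1 .$$

We claim that $\mathsf d\ge c(\varepsilon)>0$ for all $k$, all histories and all $|t-\theta|\ge\varepsilon$. Otherwise, compactness and Lemma 5 would give $t\ne\theta$ with $q_t=q_\theta$, contradicting (H2).

Next we claim that $\mathsf d\ge c|t-\theta|$ for $\theta\in K$. Otherwise $\mathsf d_j/|t_j-\theta_j|\to0$ along some sequence. By the first claim, $|t_j-\theta_j|\to0$. We may assume that $\theta_j\to\theta\in K$ and $(t_j-\theta_j)/|t_j-\theta_j|\to h$. Apply Lemma 5 with

$$v_j=\frac{q_{t_j}-q_{\theta_j}}{|t_j-\theta_j|},\qquad e_j=\frac{\pi^{t_j}_{k_j}-\pi^{\theta_j}_{k_j}}{|t_j-\theta_j|}.$$

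These are bounded by (H3) and Lemma 4. We obtain $h\cdot\nabla q_\theta=0$, which contradicts the invertibility of $J(\theta)$.

Two laws at $\ell^1$ distance $\mathsf d$ have affinity at most $1-\mathsf d^2/8$. Summing out the counts two at a time, starting from the last pair, proves both parts. ∎

We convert these bounds into bounds on the likelihood, following the strategy of Ibragimov and Has'minskii [13].

**Proposition 7.**

1. *Under (H1) and (H2), for each $\varepsilon>0$,*
$$\sup_{\theta\in\Theta}E_\theta\sup_{|t-\theta|\ge\varepsilon}e^{(\ell_n(t)-\ell_n(\theta))/3}\le Ce^{-cn}.$$
2. *For $K$ as in Theorem 1(d), there is $c_0>0$ such that, for all $\theta\in K$, $n\ge1$ and $x>0$,*
$$P_\theta\Big(\sup_{t\in\Theta}\big[\ell_n(t)-\ell_n(\theta)+c_0n|t-\theta|^2\big]>x\Big)\le Ce^{-cx}.\tag5$$

*Proof.* **Part 1.** Let $c$ be the constant of Lemma 6(1) for $\varepsilon/2$. Fix $t\in\Theta$, and let $\bar q$ be the supremum of $q_{t'}$ over $t'\in\Theta$ with $|t'-t|<\delta$. For these $t'$,

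$$p_{t'}(z)\le\bar p(z):=\sigma^{-1}\int\prod_{k=2}^n\bar q(y_{k-1},y_k)\prod_{k=1}^ng_{y_k}(z_{k-1},z_k)\,d\lambda^{\otimes n}(y).$$

By Cauchy–Schwarz, $\sum_z\bar p^2/p_t\le C\|\tilde Q\|^{n-1}$, where $\tilde Q$ is the operator on $L^2(\mu_t\,d\lambda)$ with kernel $\bar q^2/q_t$ relative to $\lambda$.

As $\delta\to0$, this kernel tends to $q_t$ pointwise and boundedly. So $\tilde Q$ tends in Hilbert–Schmidt norm to the Markov operator of $q_t$, which has norm $1$. Choose $\delta=\delta(t)<\varepsilon/2$ with $\|\tilde Q\|\le e^c$.

If $|t-\theta|\ge\varepsilon/2$, Hölder's inequality with exponents $6,3,2$ gives

$$E_\theta(\bar p/p_\theta)^{1/3}=\sum_z\Big(\frac{\bar p^2}{p_t}\Big)^{1/6}(p_tp_\theta)^{1/6}p_\theta^{1/2}\le Ce^{cn/6}\,\mathrm{Aff}_n(\theta,t)^{1/3}\le Ce^{-cn/6}.$$

Finitely many of these balls cover $\Theta$. Every ball that meets $\{t':|t'-\theta|\ge\varepsilon\}$ has its centre at distance at least $\varepsilon/2$ from $\theta$. This proves part 1.

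**Part 2.** Choose $\varepsilon$ so that the closed $\varepsilon$-neighbourhood of $K$ lies in $\Theta^\circ$. Since $\Theta$ is bounded, part 1 handles the region $|t-\theta|\ge\varepsilon$ when $c_0$ is small.

For $|t-\theta|<\varepsilon$, round the coordinates of $\sqrt n(t-\theta)$ towards zero to get $u\in\mathbb Z^d$. Put $t_u=\theta+u/\sqrt n$ and $\Delta_n=n^{-1/2}\nabla\ell_n(\theta)$. By (3),

$$\ell_n(t)-\ell_n(t_u)\le C(1+|u|+|\Delta_n|).$$

So if $c_0\le c_1/4$, the bracket in (5) is at most

$$C(1+|\Delta_n|)+\big[\ell_n(t_u)-\ell_n(\theta)+c_1|u|^2\big].$$

The variable $\Delta_n$ has uniformly Gaussian tails, by Lemma 4 and Azuma's inequality. By Lemma 6(2),

$$E_\theta\sum_{|u|<\varepsilon\sqrt n}e^{[\ell_n(t_u)-\ell_n(\theta)+c_1|u|^2]/2}\le C\sum_{u\in\mathbb Z^d}e^{-c_1|u|^2/2}<\infty .$$

Markov's inequality finishes the proof. ∎

## 4. Convergence of the information

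We use a monotone construction of the counts. Let $U_{k,i}$ be independent uniform variables, independent of $Y$. Set $Z_{j,j}=0$ and

$$Z_{j,k}=\sum_{i=0}^{Z_{j,k-1}}\Big\lfloor\frac{\log U_{k,i}}{\log(1-Y_k)}\Big\rfloor\qquad(k>j).\tag6$$

Take $Z_k=Z_{0,k}$. The variable $Z_{j,k}$ is nonincreasing in $j$ and in each environment value. Composing generating functions shows that, given $Y$, it is geometric on $\{0,1,\dots\}$ with mean

$$W_{j,k}=\sum_{i=j+1}^k\rho_i\cdots\rho_k .$$

We also write

$$L_k=Z_{k-1}+1+Z_k,\qquad\hat\omega_k=(Z_{k-1}+1)/L_k .$$

These are the number of steps from the $k$-th site and the proportion of them that go right.

**Proposition 8.** *For each $\theta\in\Theta^\circ$ there is a matrix $I(\theta)$ such that, whenever $\theta_n\to\theta$,*

$$\frac1n\sum_{k=1}^nD_k(\theta_n)D_k(\theta_n)^\top\to I(\theta)\quad\text{in }P_{\theta_n}\text{-probability}.$$

*If $\gamma(\theta)\ge0$, then $I(\theta)=J(\theta)$.*

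*Proof when $\gamma(\theta)<0$.* We first prove a uniform strong law. For each $\delta>0$,

$$\sup_{t\in\Theta}P_t\Big(\sup_{l\ge M}\Big|\frac1l\sum_{i=0}^{l-1}\log\rho_{-i}-\gamma(t)\Big|>\delta\Big)\to0\qquad(M\to\infty).\tag7$$

For a bounded function in place of $\log\rho$, this follows from Lemma 3, Chebyshev's inequality at square values of $l$, and interpolation between squares. The remainder after truncating $\log\rho$ has uniformly small $L^1$ norm by (H1). The maximal ergodic inequality controls its averages, which proves (7).

Let $\bar Z_k=\lim_{j\to-\infty}Z_{j,k}$. By monotonicity and the conditional Markov inequality,

$$P_t(\bar Z_0\ne Z_{-M,0})\le E_t\min\Big(1,\sum_{l\ge M}\rho_{-l}\cdots\rho_0\Big).\tag8$$

By (7) and the continuity of $\gamma$, the right side tends to $0$ as $M\to\infty$, uniformly for $t$ near $\theta$.

Let $\varphi$ be a bounded function of $r+2$ consecutive counts. For $k\ge M$ we have $Z_{k-M,k}\le Z_k\le\bar Z_k$. So in the average $n^{-1}\sum_k\varphi(Z_{k-r-1},\dots,Z_k)$ we may replace each $Z_j$ by $Z_{j-M,j}$. By (8), the $L^1$ error vanishes as $n\to\infty$ and then $M\to\infty$.

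After this replacement, the summands are translates of a bounded function of a fixed window of $(Y,U)$. By (2), their average has variance $O(1/n)$, uniformly in the parameter. Their mean is continuous in the parameter. Therefore the original average converges in $P_{\theta_n}$-probability to $E_\theta\varphi(\bar Z_{-r-1},\dots,\bar Z_0)$.

Apply this with $\varphi=d_r(\theta;\cdot)d_r(\theta;\cdot)^\top$. By Lemma 4, the average in the proposition is within $C\eta^{r/3}+o(1)$ of this one. Letting $r\to\infty$ proves the claim.

*Proof when $\gamma(\theta)\ge0$.* Here $W=\infty$ almost surely under $P_\theta$. For $\gamma>0$ this follows from the ergodic theorem. For $\gamma=0$ it holds because sums of a centred stationary ergodic sequence cannot tend to $-\infty$ [14]. Hence $Z_r\to\infty$ in $P_\theta$-probability.

Let $k_n\to\infty$. By monotonicity, for all $r$ and $M$,

$$\limsup_nP_{\theta_n}(Z_{k_n}\le M)\le\lim_nP_{\theta_n}(Z_r\le M)=P_\theta(Z_r\le M).$$

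So $Z_{k_n}\to\infty$ in $P_{\theta_n}$-probability. Given $Y$ and $Z_{k-1}=z$, the ratio $Z_k/(z+1)$ has mean $\rho_k$ and variance $\rho_k(1+\rho_k)/(z+1)$. Also $\rho_k$ is uniformly tight. Hence $\hat\omega_{k_n}-Y_{k_n}\to0$ in probability.

Approximate $\nabla\log q_\theta$ in $L^2(\lambda^{\otimes2})$ by a continuous function on $[0,1]^2$, and evaluate that function at $(\hat\omega_{j-1},\hat\omega_j)$. The result is $\mathcal F_j$-measurable, and conditional expectation is the best $L^2$ approximation. Therefore, with all scores taken at $\theta_n$,

$$E_{\theta_n}\big|E_{\theta_n}[s_j\mid\mathcal F_i]-s_j\big|^2\to0\quad\text{whenever }i\ge j\to\infty\text{ as }n\to\infty.\tag9$$

Next put $\chi(a)=\int q_{\theta_n}(a,\cdot)w_k\,d\lambda\big/\int w_k\,d\lambda$, which lies in $[\sigma,1/\sigma]$. Let a prime denote the weighted law with weights $w_1,\dots,w_{k-1}$. For $j<k$, Bayes' formula and (2) give

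$$\big|E[s_j\mid\mathcal F_k]-E[s_j\mid\mathcal F_{k-1}]\big|=\frac{|\operatorname{Cov}'(s_j,\chi(Y_{k-1}))|}{E'\chi(Y_{k-1})}\le C\eta^{(k-j)/2}.$$

Since $D_k=\sum_{j\le k}E[s_j\mid\mathcal F_k]-\sum_{j<k}E[s_j\mid\mathcal F_{k-1}]$, we get

$$|D_k-s_k|\le C\eta^{r/2}+\sum_{i=k-1}^k\ \sum_{j=k-r}^i\big|E[s_j\mid\mathcal F_i]-s_j\big|.$$

By (9), $E_{\theta_n}|D_{k_n}-s_{k_n}|\to0$ for every sequence $k_n\to\infty$. Thus $n^{-1}\sum_{k\le n}E_{\theta_n}|D_k-s_k|\to0$. Finally, $n^{-1}\sum_k s_ks_k^\top\to J(\theta)$, by Lemma 3 and the continuity of $J$. ∎

## 5. Proof of Theorem 1

**The conditional likelihood.** The log-likelihood given $Y_0=a_0$ differs from $\ell_n$ by

$$\log E^w_\theta\big[q_\theta(a_0,Y_1)/\mu_\theta(Y_1)\big].$$

This is bounded in absolute value by $2\log(1/\sigma)$. Its gradient is bounded too, by (2) and the identity

$$\nabla E^w_\theta\psi_\theta=E^w_\theta\nabla\psi_\theta+\sum_j\operatorname{Cov}^w_\theta(\psi_\theta,s_j).\tag{10}$$

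So Proposition 7 and expansion (1) transfer from $\ell_n$ to the conditional likelihood. The arguments below therefore apply to both estimators.

**(a)** This follows from Proposition 7(1), Markov's inequality and the Borel–Cantelli lemma.

**(c)** The $D_k$ are bounded martingale differences. By Proposition 8, their normalised sum of squares converges in probability to a constant. The martingale central limit theorem [11, Theorem 3.2] gives $\Delta_n\Rightarrow\mathcal N(0,I(\theta))$.

By Lemma 4, for fixed $h$,

$$f_k^{\theta_n+h/\sqrt n}\big/f_k^{\theta_n}=1+h\cdot D_k(\theta_n)/\sqrt n+e_{n,k},$$

where $e_{n,k}=o(n^{-1/2})$ uniformly in $k$ and the data. The left side has conditional mean $1$ given $\mathcal F_{k-1}$. So the $e_{n,k}$ are martingale differences, and $\sum_ke_{n,k}\to0$ in $L^2$.

Taking logarithms, summing over $k$ and using Proposition 8 gives (1) for fixed $h$. By (3), the gradient in $h$ of the left side of (1) is at most $|\Delta_n|+C|h|$. This gives uniformity on bounded sets.

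Now let $\gamma(\theta)<0$, and put $\xi=-\min_{j\le T_n}X_j$. This variable is almost surely bounded in $n$. Up to a term free of $\theta$, the log-likelihood of the path is $\ell_n+\log E^w_\theta\psi_\theta(Y_n)$, where

$$\psi_\theta(a)=E_\theta\Big[\prod_{k=n+1}^{n+\xi}w_k(Y_k)\,\Big|\,Y_n=a\Big].$$

For $k>n$ we use $w_k(b)=b^{u}(1-b)^{v}$, where $u$ and $v$ count the right and left steps from site $n-k$.

We have $\psi_\theta(a)/\psi_\theta(a')\le\sigma^{-2}$ and $|\nabla\log\psi_\theta|\le C\xi$. By (10) and (2), the extra term has gradient at most $C(1+\xi)$. It therefore does not affect (1).

**(b)** Put $I_n(\theta)=n^{-1}E_\theta[\nabla\ell_n\nabla\ell_n^\top]=n^{-1}\sum_kE_\theta D_kD_k^\top$. By Proposition 8 and bounded convergence, $I_n(\theta_n)\to I(\theta)$ whenever $\theta_n\to\theta$. This identifies $I$ and forces it to be continuous.

The $s_k$ are orthogonal, so the conditional variance formula gives

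$$h^\top(J-I)h=\lim_n\frac1nE\operatorname{Var}\Big(\sum_{k=0}^nh\cdot s_k\,\Big|\,\mathcal F_n\Big)\ge0.\tag{11}$$

Hence $\ker J\subset\ker I$.

Conversely, let $h\notin\ker J$, so that $h\cdot\nabla q_\theta$ is not almost everywhere zero. By Lemmas 4 and 5, uniformly in $k$ and the history,

$$E\big[|h\cdot(D_k+D_{k+1})|\,\big|\,\mathcal F_{k-1}\big]=\big\|G_{Z_{k-1}}\big(\pi_k\,h\cdot\nabla q_\theta+(h\cdot\nabla\pi_k)q_\theta\big)\big\|_1\ge c .$$

So $E(h\cdot D_k)^2+E(h\cdot D_{k+1})^2\ge c^2$, and $h^\top Ih\ge c^2/2$.

Proposition 8 gives $I=J$ when $\gamma\ge0$. It remains to prove the strict inequality when $\gamma<0$. Put $u=h\cdot\nabla\log q_\theta$. Let $v(a,a')$ be the variance of $b\mapsto u(a,b)+u(b,a')$ under the density proportional to $q_\theta(a,b)\,b\,q_\theta(b,a')$.

In (11), condition also on the $Y_k$ with $k$ odd. This can only decrease the expected variance, and it makes the $Y_k$ with $k$ even independent. On the event $Z_{k-1}=Z_k=0$ we have $w_k(b)=b$. So each even $k\in[2,n-1]$ contributes at least

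$$E\big[v(Y_{k-1},Y_{k+1});\,Z_{k-1}=Z_k=0\big]\ge P(Z_{k-2}=0)\,\sigma^3\iiint ab\,v(a,a')\,d\lambda^{\otimes3}.$$

Moreover $P(Z_{k-2}=0)\ge E(1+W)^{-1}>0$.

If (11) vanishes, then $v=0$ almost everywhere. This means that $u(a,b)+u(b,a')$ does not depend on $b$. Put $\psi(b)=\int u(b,\cdot)\,d\lambda$. Integrating over $a'$ and then over $b$ gives $u(a,b)=\psi(a)-\psi(b)+\text{const}$ almost everywhere. Then $\sum_{k=1}^nh\cdot s_k$ has bounded variance. That variance equals $nh^\top Jh$, so $h\in\ker J$.

**(d)** The tail bound follows from (5), since $\ell_n(\hat\theta_n)\ge\ell_n(\theta)$. In particular $\hat h=\sqrt n(\hat\theta_n-\theta_n)$ is tight.

Comparing (1) at $\hat h$ and at $h^*=I^{-1}\Delta_n$ gives $(\hat h-h^*)^\top I(\hat h-h^*)\le o_P(1)$. This proves the limit law. The tail bound gives convergence of moments. ∎

**Confidence regions.** Put $\hat I_n=n^{-1}\sum_kD_k(\hat\theta_n)D_k(\hat\theta_n)^\top$. By Lemma 4 and Proposition 8, $\hat I_n\to I(\theta)$ in $P_{\theta_n}$-probability. By compactness, $n(\hat\theta_n-\theta)^\top\hat I_n(\hat\theta_n-\theta)\Rightarrow\chi^2_d$ uniformly in $\theta\in K$.

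## 6. Proof of Theorem 2

We first analyse the estimator $R_i/N_i$, which uses the unobserved types. We then show that hiding the types has a negligible effect on the estimation of $a$.

In the representation of Section 4, $N_i=\sum_{k:Y_k=i}L_k$ and $R_i=\sum_{k:Y_k=i}(Z_{k-1}+1)$, with $1\le k\le n$. Put $V_k=\sum_{j=1}^k\log\rho_j$ and

$$b_i=E[N_i\mid Y]=\frac1{a_i}\sum_{k:Y_k=i}(1+W_{0,k-1}),\qquad 1+W_{0,k}=\sum_{j=0}^ke^{V_k-V_j}.\tag{12}$$

Write $b_i(a')$ for the same quantity computed with atoms $a'$ and the same types.

### 6.1 The size of the counts

By Perron–Frobenius theory, $E[e^{sV_k}\mid Y_0]$ is comparable to $\Lambda(s)^k$. The function $\log\Lambda$ is convex, vanishes at $0$, and has slope $\gamma$ there. So $EW=\infty$ means $\Lambda(1)\ge1$. When $\gamma<0$, this gives the existence and uniqueness of $\kappa\in(0,1]$, and $\Lambda(\kappa/2)<1$.

The orders of magnitude below are those known for $T_n$ [15, 17]. We prove them directly, because we need them for each type and in the arithmetic case.

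**Lemma 9.**

1. *$b_i/n\to\infty$ in probability. Conditionally on $Y$ with $b_i>0$, the variables $N_i/b_i$ and $b_i/N_i$ are tight, uniformly in $n$ and $Y$.*
2. *If $\gamma<0$, then $b_i/r_n$ and $r_n/b_i$ are tight.*
3. *$\log b_i=H_n+O_P(\log n)$, where $H_n=\max_{0\le j\le k\le n}(V_k-V_j)$. If $\gamma=0$, then $\varsigma>0$ and $H_n/\sqrt n\Rightarrow\varsigma\sup_{[0,1]}|B|$.*
4. *Put $\delta_n=(\min_ib_i)^{-1/2}$ and $\mathbf 1=(1,\dots,1)$. For each $M$, $b_i(a\pm M\delta_n\mathbf 1)/b_i\to1$ in probability.*

*Proof.* **Part 1.** Given the past, each type has probability at least $\sigma/m$. Bound $W_{0,k-1}$ below by $W_{k-1-M,k-1}$ and apply the ergodic theorem. This gives $\liminf b_i/n\ge(\sigma/m)EW_{-M,0}$, which tends to infinity with $M$.

The ratio $N_i/b_i$ has conditional mean $1$, so it is tight. Since $Z_{k-1}$ is conditionally geometric,

$$P\big(Z_{k-1}+1\le\varepsilon(1+W_{0,k-1})\mid Y\big)\le\varepsilon .$$

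By Markov's inequality, the indices $k$ for which this event occurs carry more than half of the sum defining $b_i$ with probability at most $2\varepsilon$. So $P(N_i<\varepsilon a_ib_i/2\mid Y)\le2\varepsilon$.

**Part 2.** Let $\phi>0$ be the right Perron eigenvector at $s=\kappa$. Then $\phi(Y_k)e^{\kappa V_k}$ is a martingale. From any initial state,

$$P\big(\sup_kV_k\ge y\big)\le Ce^{-\kappa y},\qquad\sum_kP(V_k\ge-D)\le C_D\sum_k\Lambda(\kappa/2)^k<\infty .\tag{13}$$

*Upper bound.* By (13) and the strong Markov property, the expected number of $k$ with $V_k\in[y,y+1)$ is at most $C\min(1,e^{-\kappa y})$. Therefore, for $x\ge2$,

$$E\sum_ke^{V_k}1\{e^{V_k}\le x\}\le\begin{cases}Cx^{1-\kappa},&\kappa<1,\\ C\log x,&\kappa=1.\end{cases}$$

Take $x=(Mn)^{1/\kappa}$. Outside an event of probability $C/M$, no term $e^{V_k-V_j}$ in (12) exceeds $x$. The truncated double sum has mean at most $C_Mr_n$. So $b_i/r_n$ is tight.

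*Lower bound.* Put $\tau_0=0$, and let $\tau_{l+1}$ be the first $k>\tau_l$ with $V_k\le V_{\tau_l}-D$. By (13), $E(\tau_{l+1}-\tau_l)\le C$. Choose $D$ with $e^{-\kappa D}\max\phi\le\frac12\min\phi$.

The increments of $V$ are bounded. So optional stopping shows that, given the past up to $\tau_l$, the process $V-V_{\tau_l}$ reaches $[\log x,\infty)$ before $\tau_{l+1}$ with probability at least $cx^{-\kappa}$, for all $x\ge1$. The next type is then $i$ with probability at least $\sigma/m$. Hence, given the past, the block $(\tau_l,\tau_{l+1}]$ contributes at least $x$ to the sum in (12) with probability at least $cx^{-\kappa}$.

The first $\lfloor\varepsilon n\rfloor$ contributions therefore stochastically dominate i.i.d. variables with tail $cx^{-\kappa}$. The sum of these variables, divided by $r_n$, converges in law to a strictly positive limit: a positive stable variable if $\kappa<1$, and a constant if $\kappa=1$. Also $P(\tau_{\lfloor\varepsilon n\rfloor}>n)\le C\varepsilon$. So $r_n/b_i$ is tight.

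**Part 3.** The maximum of $\log(1+W_{0,k})$ over $k\le n$ lies between $H_n$ and $H_n+\log(n+1)$. This sequence has bounded increments. With probability tending to $1$, every interval of length $C\log n$ in $[1,n]$ contains type $i$. This proves the first claim.

Let $\gamma=0$. If $\varsigma$ were zero, then $\log\rho(a_j)=F(j)-F(i)$ would hold for some function $F$ and all allowed transitions $i\to j$. Taking $i=j$ would force every atom to equal $1/2$, which is impossible. The limit law follows from the invariance principle for finite Markov chains and Lévy's identity in law between $B-\min B$ and $|B|$.

**Part 4.** The perturbation multiplies $e^{V_k-V_j}$ by $e^{O(\delta_n(k-j))}$. If $\gamma\ge0$, part 3 gives $n\delta_n\to0$ in probability, which suffices. (For $\gamma>0$, use $H_n\ge V_n\sim\gamma n$.)

If $\gamma<0$, part 1 gives $\sqrt n\,\delta_n\to0$, which handles the terms with $k-j\le\sqrt n$. By Chernoff's bound and a union bound, with probability tending to $1$ all the other terms satisfy $V_k-V_j\le\gamma(k-j)/2$. Their total is then $o(1)$, both before and after the perturbation. ∎

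### 6.2 Known types

Given $Y$, the log-likelihood of atoms $a'$ is, up to a constant,

$$\Psi_n(a')=\sum_i\big[R_i\log a_i'+(N_i-R_i)\log(1-a_i')\big].$$

Put

$$\zeta_{n,i}=\frac{R_i-a_iN_i}{\sqrt{N_ia_i(1-a_i)}},\qquad x_i=\sqrt{\frac{N_i}{a_i(1-a_i)}}\,(a_i'-a_i).$$

For $a'$ near $a$, Taylor's formula gives

$$\Psi_n(a')-\Psi_n(a)=\zeta_n\cdot x-\tfrac12|x|^2\Big(1+O\big(|a'-a|+\max_i|R_i/N_i-a_i|\big)\Big).\tag{14}$$

In case (F), let $\zeta_n^*=\zeta_n$. In case (T), let

$$\zeta_n^*=\frac{\sqrt{N_1}\,\zeta_{n,1}-\sqrt{N_2}\,\zeta_{n,2}}{\sqrt{N_1+N_2}}.$$

**Lemma 10.** *The conditional laws of $\zeta_n$ and of $\zeta_n^*$ given $Y$ converge in probability to standard normal laws.*

The ratios $N_i/b_i$ need not concentrate, so the usual martingale limit theorem does not apply. We use instead a change-of-measure criterion for mixed normality, in the spirit of [16].

*Proof.* By passing to subsequences, we may fix $Y$ and assume that $b_i\to\infty$ and that Lemma 9(4) holds deterministically for every integer $M$. Let $\mathsf P$ be the law given $Y$. Put

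$$S_{n,i}=N_i/b_i,\qquad M_{n,i}=\frac{R_i-a_iN_i}{\sqrt{b_ia_i(1-a_i)}} .$$

The numerator $R_i-a_iN_i$ is a sum of martingale differences $Z_{k-1}+1-a_iL_k$, with conditional variances $(1-a_i)(Z_{k-1}+1)$. Hence $\mathsf EM_{n,i}^2=1$. By Lemma 9(1), along a further subsequence, $(S_n,M_n)\Rightarrow(S,M_\infty)$ with $S\in(0,\infty)^m$.

Fix $u\in\mathbb R^m$. Let $\mathsf P'$ be the law given $Y$ with atoms $a_i'=a_i+u_i\sqrt{a_i(1-a_i)/b_i}$. In the monotone construction (6), for $M\ge|u|$,

$$\mathsf E|N_i(a')-N_i(a)|\le b_i(a-M\delta_n\mathbf 1)-b_i(a+M\delta_n\mathbf 1)=o(b_i).$$

So $S_n$ has the same limit law under $\mathsf P'$ as under $\mathsf P$. Also $M_n$ is tight under $\mathsf P'$, as one sees by writing $R_i-a_iN_i=(R_i-a_i'N_i)+(a_i'-a_i)N_i$. By (14), under both laws,

$$\log\frac{d\mathsf P'}{d\mathsf P}=u\cdot M_n-\tfrac12\sum_iu_i^2S_{n,i}+o_P(1).$$

The likelihood ratios are thus tight under $\mathsf P'$, which means that they are uniformly integrable under $\mathsf P$. For bounded continuous $f$ we may therefore pass to the limit in $\mathsf E'f(S_n)$. This gives

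$$Ef(S)=E\Big[f(S)\exp\Big(u\cdot M_\infty-\tfrac12\sum_iu_i^2S_i\Big)\Big].$$

This holds for every $u$. So, given $S$, the vector $M_\infty$ is centred normal with covariance $\operatorname{diag}S$. Hence $\zeta_n$ converges jointly with $S_n$ to a standard normal vector independent of $S$.

In case (T), pass to a further subsequence along which $b_1/(b_1+b_2)$ converges. The unit vector defining $\zeta_n^*$ then converges jointly to a function of $S$. So $\zeta_n^*\Rightarrow\mathcal N(0,1)$. ∎

### 6.3 Consistency of $\hat a_n$

Put $\varphi_k(y)=(Z_{k-1}+1)\log y+Z_k\log(1-y)$, and drop the binomial coefficients from $\ell_n$. Then

$$\varphi_k(y)=\varphi_k(\hat\omega_k)-L_k\,\mathrm{KL}(\hat\omega_k|y),$$

where the Bernoulli divergence satisfies $2(u-y)^2\le\mathrm{KL}(u|y)\le(u-y)^2/(y(1-y))$.

Bound the likelihood above by maximising over the type at each site. Bound it below by keeping only the true sequence of types. This gives

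$$\ell_n(a',t)\le\sum_k\Big[\varphi_k(\hat\omega_k)-2L_k\min_j(\hat\omega_k-a_j')^2\Big],$$

$$\ell_n(a,\theta)\ge-Cn+\sum_k\Big[\varphi_k(\hat\omega_k)-CL_k(\hat\omega_k-a_{Y_k})^2\Big].$$

Since $L_k\ge Z_{k-1}+1$, the conditional variance computed in Lemma 10 gives $E\,L_k(\hat\omega_k-a_{Y_k})^2\le1$. Comparing the two bounds at the MLE yields

$$\sum_iN_i\min_j(a_i-\hat a_{n,j})^2=O_P(n).$$

Since $N_i/n\to\infty$, each $a_i$ is approached by some coordinate of $\hat a_n$. Both vectors have $m$ increasing coordinates, so $\hat a_n\to a$ in probability.

### 6.4 The effect of hiding the types

Hold $(Y,Z)$ fixed, and let $\tilde Y$ be an auxiliary chain of types with parameter $t$. Then $\ell_n(a',t)=\Psi_n(a')+\Gamma_n(a',t)$, where

$$\Gamma_n(a',t)=\log\tilde E_t\exp\sum_k\psi_k(\tilde Y_k),\qquad\psi_k(j)=\varphi_k(a_j')-\varphi_k(a'_{Y_k}).$$

The function $\psi_k(Y_k)$ vanishes identically in $a'$. For $j\ne Y_k$, the first two derivatives of $\psi_k(j)$ in $a'$ are bounded by $CL_k$.

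Fix a small $\delta>0$. If $|a'-a|\le\delta$ and $|\hat\omega_k-a_{Y_k}|\le\delta$, then $\psi_k(j)\le-cL_k$ for all $j\ne Y_k$. Indeed, at $\delta=0$ we have $\psi_k(j)=-L_k\mathrm{KL}(a_{Y_k}|a_j)$.

Let $\tilde P^w$ be the law of $\tilde Y$ with weights $e^{\psi_k}$. Changing the single coordinate $\tilde Y_k$ from $j$ to $Y_k$ shows that $\tilde P^w(\tilde Y_k=j)\le\sigma^{-4}e^{\psi_k(j)}$. So, for $|a'-a|\le\delta$ and all $t\in\Theta$,

$$\tilde P^w(\tilde Y_k\ne Y_k)\le C\epsilon_k,\qquad\epsilon_k:=e^{-cL_k}+1\{|\hat\omega_k-a_{Y_k}|>\delta\}.$$

Put $\Xi_n=\sum_{k\le n}(1+L_k^2\epsilon_k)$. Given $Y$ and $Z_{k-1}=z$, the variable $L_k$ is a sum of $z+1$ independent geometric variables with mean $1/a_{Y_k}$. So its fourth moment is at most $C(z+1)^4$, and the event in $\epsilon_k$ has probability at most $Ce^{-cz}$. By Cauchy–Schwarz,

$$E\,\Xi_n\le Cn.$$

The gradient of $\Gamma_n$ is the $\tilde P^w$-mean of an additive functional. Its Hessian is such a mean plus a covariance, as in the derivation of (3). By Lemma 3, for $|a'-a|\le\delta$,

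$$|\nabla_a\Gamma_n(a',t)|\le C\Xi_n\quad(t\in\Theta),\qquad\|\nabla^2\Gamma_n(a',t)\|\le C\Xi_n\quad(t\in\Theta^\circ).\tag{15}$$

At the true parameter there is extra cancellation, because

$$\nabla_a\Gamma_n(a,\theta)=E[\nabla\Psi_n(a)\mid\mathcal F_n]-\nabla\Psi_n(a).$$

There $\tilde P^w$ is the law of $Y$ given $\mathcal F_n$. Lemma 3 therefore gives

$$E|\nabla_a\Gamma_n(a,\theta)|^2=E\operatorname{tr}\widetilde{\operatorname{Cov}}{}^w\Big(\sum_k\nabla_a\psi_k(\tilde Y_k)\Big)\le CE\,\Xi_n\le Cn.\tag{16}$$

Put $h=\sqrt n(t-\theta)$. For $t$ in a fixed small ball around $\theta$, use (16) and the Hessian bound in (15). For other $t$, use the gradient bound in (15). Uniformly over $|a'-a|\le\delta$ and $t\in\Theta$, we obtain

$$|\Gamma_n(a',t)-\Gamma_n(a,t)|\le O_P(1)\,\sqrt n|a'-a|\,\big(1+\sqrt n|a'-a|+|h|\big).$$

Since $N_i/n\to\infty$, we have $\sqrt n|a'-a|\le o_P(1)|x|$. Combining this with (14) and Lemma 10 gives

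$$\ell_n(a',t)-\ell_n(a,\theta)=\zeta_n\cdot x-\tfrac12|x|^2+\big[\ell_n(a,t)-\ell_n(a,\theta)\big]+o_P(1)\big(1+|x|^2+|h|^2\big).\tag{17}$$

This holds uniformly over $t\in\Theta$ and over $a'$ in any shrinking neighbourhood of $a$.

### 6.5 Conclusion

**(a)** By §6.3, expansion (17) applies at the MLE. By (5), the bracket in (17) is at most $O_P(1)-c_0|h|^2$. So the coordinates $(\hat x,\hat h)$ of the MLE are tight.

Insert (1) into (17) and maximise the resulting quadratic function. This gives $\hat h=I^{-1}\Delta_n+o_P(1)$. In case (F) it gives $\hat x=\zeta_n+o_P(1)$. In case (T), $x$ is restricted to the line through $(\sqrt{N_1},-\sqrt{N_2})$, and it gives

$$\sqrt{\tfrac{N_1+N_2}{\alpha(1-\alpha)}}\,(\hat\alpha_n-\alpha)=\zeta_n^*+o_P(1).$$

It remains to show that $\zeta_n^*$ and $\Delta_n$ are asymptotically independent. We use an asymptotic form of Basu's argument.

Let $\hat N_i(a')$ be the sum of the $L_k$ over those $k$ for which $a_i'$ is the atom nearest to $\hat\omega_k$. For small $\delta$ and $|a'-a|\le\delta$,

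$$|\hat N_i(a')-N_i|\le\Xi_n=o_P(N_i).\tag{18}$$

By (16), $\nabla_a\ell_n(a,\theta)=\nabla\Psi_n(a)+O_P(\sqrt n)$. So there is a function $\tilde\zeta_n$ of the counts alone with $\tilde\zeta_n-\zeta_n^*\to0$ in probability.

Fix $h$. The likelihood ratio of $(Y,Z)$ under $(a,\theta+h/\sqrt n)$ against $(a,\theta)$ has second moment at most $C(1+C/n)^n$. So the former laws are contiguous to the latter. The law of $Z$ given $Y$ does not depend on $\theta$. By Lemma 10, $\tilde\zeta_n$ is therefore asymptotically standard normal under these alternatives as well.

Let $(\zeta,\Delta)$ be a subsequential limit of $(\tilde\zeta_n,\Delta_n)$ under the true law. By (1) and contiguity, for all bounded continuous $f$ and all $h$,

$$E\big[f(\zeta)e^{h\cdot\Delta-h^\top Ih/2}\big]=Ef(\zeta).$$

Thus $\Delta$ is $\mathcal N(0,I)$ given $\zeta$, which proves (a). By (18), the normalisation $N_i$ may be replaced by the observable quantity $\hat N_i(\hat a_n)$.

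**(b)** The order of $N_i$ follows from Lemma 9(1) and (2).

For the lower bound, take $a^{(n)}=a+u/\sqrt{r_n}\in A$ with $u\ne0$. Consider the likelihood ratio of $a^{(n)}$ against $a$ based on the types and the whole path. By (14) its logarithm is tight under $a$, since the boundedly many steps from negative sites contribute $o_P(1)$. So the laws under $a$ are contiguous to those under $a^{(n)}$.

An estimator that is within $o_P(r_n^{-1/2})$ of $a^{(n)}$ under $a^{(n)}$ is then also within $o_P(r_n^{-1/2})$ of $a^{(n)}$ under $a$. It cannot also be within $o_P(r_n^{-1/2})$ of $a$.

**(c)** By (a) and Lemma 9(1) and (3), $-\log|\hat a_{n,i}-a_i|=\frac12H_n+O_P(\log n)$. The limit law follows from Lemma 9(3). ∎

## References

1. S. Alili, Asymptotic behaviour for random walks in random environments, *J. Appl. Probab.* 36 (1999).
2. P. Andreoletti, D. Loukianova, C. Matias, Hidden Markov model for parameter estimation of a random walk in a Markov environment, *ESAIM Probab. Stat.* 19 (2015), 605–625; arXiv:1407.4905.
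3. P. Billingsley, *Convergence of Probability Measures*, Wiley, 1968.
4. F. Comets, M. Falconnet, O. Loukianov, D. Loukianova, C. Matias, Maximum likelihood estimator consistency for ballistic random walk in a parametric random environment, arXiv:1210.6328.
5. F. Comets, M. Falconnet, O. Loukianov, D. Loukianova, Maximum likelihood estimator consistency for recurrent random walk in a parametric random environment with finite support, arXiv:1404.2551.
6. R. Diel, M. Lerasle, Non parametric estimation for random walks in random environment, arXiv:1606.03848.
7. R. Douc, Non singularity of the asymptotic Fisher information matrix in hidden Markov models, arXiv:math/0511631.
8. R. Douc, É. Moulines, T. Rydén, Asymptotic properties of the maximum likelihood estimator in autoregressive models with Markov regime, *Ann. Statist.* 32 (2004).
9. M. Falconnet, A. Gloter, D. Loukianova, Maximum likelihood estimation in the context of a sub-ballistic random walk in a parametric random environment, arXiv:1405.2880.
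10. M. Falconnet, D. Loukianova, C. Matias, Asymptotic normality and efficiency of the maximum likelihood estimator for the parameter of a ballistic random walk in a random environment, arXiv:1302.0425.
11. P. Hall, C. C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980 (cited in Section 5). The nonparametric paper cited alongside [6] in §1.2 is [12].
12. A. Havet, M. Lerasle, É. Moulines, Density estimation for RWRE, arXiv:1806.05839.
13. I. A. Ibragimov, R. Z. Has'minskii, *Statistical Estimation: Asymptotic Theory*, Springer, 1981.
14. H. Kesten, Sums of stationary sequences cannot grow slower than linearly, *Proc. Amer. Math. Soc.* 49 (1975).
15. H. Kesten, M. V. Kozlov, F. Spitzer, A limit law for random walk in a random environment, *Compositio Math.* 30 (1975).
16. L. Le Cam, G. L. Yang, *Asymptotics in Statistics: Some Basic Concepts*, 2nd ed., Springer, 2000.
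17. E. Mayer-Wolf, A. Roitershtein, O. Zeitouni, Limit theorems for one-dimensional transient random walks in Markov environments, arXiv:math/0308154.
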